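\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{propA}{Proposition A}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\S{\mathbb{S}}
\def\J{\mathcal{J}}
\def\D{\mathcal{D}}
\def\eps{\varepsilon}
\def\uI{\underline{I}}

\begin{document}

\title[Rate functions for convex hulls of random walks]{The large deviations rate functions for convex hulls of arbitrary random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the large deviations rate function for the perimeter of the convex hull of a planar random walk with an arbitrary distribution of increments. No moment assumption is made, and the result holds in every dimension for the first intrinsic volume. The rate function is given by a minimax formula in terms of the cumulant generating function, and also by minimizing the energy over trajectories made of two line segments. This closes the gap between the bounds of Akopyan and Vysotsky, which can both be strict.

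When the Laplace transform of the increments is finite, we determine all optimal trajectories. They are planar convex polygonal lines. One of them has at most two edges, while others may have arbitrarily many.

The same method gives an explicit rate function for the area of the convex hull of any planar random walk.
\end{abstract}

\maketitle

\section{Introduction}

Consider a random walk $S_k=X_1+\ldots+X_k$, $S_0=0$, with independent identically distributed increments in $\R^d$, and its convex hull $C_n:=\conv(S_0,\ldots,S_n)$. For $d=2$, write $P_n$ for the perimeter and $A_n$ for the area of $C_n$. The typical size of these quantities is well understood. Spitzer and Widom~\cite{SW} computed $\E P_n$. McRedmond and Wade~\cite{MW} proved that $P_n/n\to2|\mu|$ a.s.\ when the mean $\mu:=\E X_1$ exists, and Wade and Xu~\cite{WX1,WX2} obtained distributional limits. For atypical values, there is a concentration inequality by Snyder and Steele~\cite{SS} and a numerical study by Claussen et al.~\cite{CHM}.

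Akopyan and Vysotsky~\cite{AV} proved large deviations principles (LDPs) for $P_n/(2n)$ and $A_n/n^2$ when the Laplace transform of $X_1$ is finite everywhere, or at least near the origin. Their rate functions are the values of variational problems over curves. Let $I$ be the rate function of $X_1$ and $\uI(x):=\min_{|v|=x}I(v)$. For an everywhere finite Laplace transform, they showed that the rate function $\J_P$ of the perimeter equals $\uI$ on $[0,|\mu|]$ and satisfies
\begin{equation}\label{AVbounds}
\conv\uI\le\J_P\le\uI\quad\text{on }[|\mu|,\infty),
\end{equation}
where $\conv\uI$ is the largest convex minorant of $\uI$. This determines $\J_P$ wherever the two bounds agree, for example for Gaussian and for rotationally invariant increments. They also improved the upper bound using trajectories that change their velocity once, to $\mu$, and noted that this is sharp for walks confined to the line $\mu\R$. To our knowledge, the general case has remained open.

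For the area, the rate function was computed in~\cite{AV} for linear images of rotationally invariant distributions and for Gaussian ones. Vysotsky~\cite{V} then solved the Euler--Lagrange equations of the problem. Assuming that the Laplace transform is finite everywhere and that no half-plane supports $X_1$, he showed that every optimal trajectory is a rotated and dilated arc of a level line of the cumulant generating function $K$. He also treated centrally symmetric increments and increments supported on a line, again with finite Laplace transform.

In this paper we find the rate function of the perimeter for every distribution of increments and in every dimension (Theorem~\ref{thm:per}). We also obtain the logarithmic asymptotics of the upper tail at every level, including the levels where the rate function jumps. Under the moment assumption of the main results of~\cite{AV}, we describe all optimal trajectories (Theorem~\ref{thm:shape}), and we show that this description is sharp (Proposition~\ref{prop:ex}). Finally, we find the rate function of the area for every planar walk (Theorem~\ref{thm:area}).

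The idea is the following. The perimeter of the convex hull of a curve $h$ is at most the length of $h$ plus the length of its chord, and equality holds for convex curves. Once the direction $\ell$ of the chord is fixed, this sum equals $\int(|h'|+\ell\cdot h')\,dt$, which is linear in the distribution of the velocity $h'$. So is the energy $\int I(h')\,dt$. We get a linear programme with two constraints, whose extreme solutions use two velocities. A curve with two edges is automatically convex, so nothing is lost.

The inequality for the perimeter is taken from~\cite{AV}. For the area we use convexification of polygonal lines~\cite{Pach,FM,BBMP}, which was brought into this subject in~\cite{V}, and Minkowski's inequality, as in Busemann's isoperimetric problem~\cite{Bu}. Wulff-type constructions have been used for the area under a walk by Dobrushin and Hryniv~\cite{DH}, and for the signed area in the Heisenberg group by Hu, Li and Sun~\cite{HLS}.

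Section~\ref{sec:results} states the results. Section~\ref{sec:var} solves the two variational problems, and Section~\ref{sec:proofs} contains the remaining proofs. The geometric facts that we use are collected in the Appendix.

\section{Main results}\label{sec:results}

\subsection{Notation}
Put
\[
K(u):=\log\E e^{u\cdot X_1},\qquad I(v):=\sup_{u\in\R^d}\big(u\cdot v-K(u)\big).
\]
These functions are convex, lower semi-continuous, and conjugate to each other. They are finite on the sets $\D_K$ and $\D_I$, respectively. The \emph{Cram\'er condition} is $0\in\intr\D_K$. When it holds, $\mu$ exists, $I(\mu)=0$, and the sub-level sets of $I$ are compact.

For a compact convex set $C\subset\R^d$, let $w_\theta(C)$ be its width in the direction $\theta\in\S^{d-1}$. Its \emph{first intrinsic volume} is
\[
V(C):=\frac1{c_d}\int_{\S^{d-1}}w_\theta(C)\,d\theta,\qquad c_d:=\int_{\S^{d-1}}|\theta_1|\,d\theta.
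\]
This is the length if $C$ is a segment and half the perimeter if $C$ is planar. Put $V_n:=V(C_n)$, so that $V_n=P_n/2$ for $d=2$. The area of a planar set $C$ is denoted by $A(C)$.

A \emph{trajectory} is an absolutely continuous function $h:[0,1]\to\R^d$ with $h(0)=0$. Its \emph{energy} is $I_C(h):=\int_0^1I(h'(t))\,dt$ and its length is $\Var(h)$. By $V(h)$ and $A(h)$ we mean the values of $V$ and $A$ on $\conv h([0,1])$. We call $h$ \emph{polygonal} if $h'$ is a step function; its \emph{edges} correspond to the maximal intervals where $h'$ is constant. We call $h$ \emph{convex} if $h$, followed by the chord from $h(1)$ to $0$, lies in a plane and runs once around the boundary of its convex hull. If the hull is a segment, this means running once back and forth. Every trajectory with at most two edges is convex.

For $\ell\in\S^{d-1}$ and $\lambda\ge0$, let $B_{\lambda\ell}$ be the closed ball that has the segment $[0,\lambda\ell]$ as a diameter. These balls increase with $\lambda$. The support function of $B_{\lambda\ell}$ is $\lambda z_\ell$, where
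\[
z_\ell(v):=\tfrac12\big(|v|+\ell\cdot v\big).
\]
Define
\[
\bar K_\ell(\lambda):=\sup_{u\in B_{\lambda\ell}}K(u)=\sup_{e\in\S^{d-1}}K\Big(\lambda\,\frac{\ell+e}2\Big),
\]
and for $x\ge0$,
\begin{equation}\label{defJ}
\J_\ell(x):=\sup_{\lambda\ge0}\big(\lambda x-\bar K_\ell(\lambda)\big),\qquad
\J^+(x):=\min_{\ell\in\S^{d-1}}\J_\ell(x),\qquad
\J^-(x):=\min_{|v|\le x}I(v).
\end{equation}
The minimum over $\ell$ is attained by Lemma~\ref{lem:basic}.

\subsection{Large deviations of the perimeter}

\begin{theorem}\label{thm:per}
Let $X_1$ be any random vector in $\R^d$, $d\ge1$.

1. The sequence $(V_n/n)_{n\ge1}$ satisfies the LDP in $[0,\infty)$ with speed $n$ and the rate function
\[
\J_V:=\max(\J^-,\J^+).
\]
Under the Cram\'er condition, $\J_V=\J^-$ on $[0,|\mu|]$ and $\J_V=\J^+$ on $[|\mu|,\infty)$. If this condition fails, then $\J^+\equiv0$.

2. The function $\J_V$ is the largest lower semi-continuous minorant of
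\begin{equation}\label{primal}
x\mapsto\inf\Big\{sI(v)+(1-s)I(w):\ s|v|+(1-s)|w|+|sv+(1-s)w|=2x\Big\},
\end{equation}
where the infimum is over $s\in(0,1)$ and $v,w\in\R^d$.

3. For every $x\ge0$,
\[
\lim_{n\to\infty}\frac1n\log\P(V_n\ge xn)=-\J^+(x).
\]
\end{theorem}

For $d=2$ and $\D_K=\R^2$, we thus have $\J_P=\J_V$. The bounds~\eqref{AVbounds} correspond to the two obvious estimates
\[
K(\lambda\ell)\le\bar K_\ell(\lambda)\le\max_{|u|\le\lambda}K(u).
\]
The first replaces $B_{\lambda\ell}$ by one of its points, and the second replaces it by a ball of twice the radius.

We turn to the shape of the walk. Suppose that $\D_K=\R^d$. The \emph{optimal trajectories} at level $x$ are the elements of
\[
H(x):=\{h:\ V(h)=x,\ I_C(h)=\J_V(x)\}.
\]
For $x\le|\mu|$ they are linear by~\cite{AV}, so we consider $x>|\mu|$.

\begin{theorem}\label{thm:shape}
Assume that $\D_K=\R^d$, $x>|\mu|$, and $\J^+(x)<\infty$.

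1. Every $h\in H(x)$ is polygonal and convex, and in particular planar. The set $H(x)$ contains a trajectory with at most two edges.

2. A non-linear trajectory $h$ belongs to $H(x)$ if and only if it is convex and there are $\ell\in\S^{d-1}$ and $\lambda>0$ such that
\begin{equation}\label{char}
\begin{gathered}
\J^+(x)=\J_\ell(x)=\lambda x-\bar K_\ell(\lambda),\qquad\int_0^1z_\ell(h'(t))\,dt=x,\\
h'(t)\in\big\{\nabla K(u):\ u\text{ maximizes }K\text{ over }B_{\lambda\ell}\big\}\quad\text{for a.e. }t.
\end{gathered}
\end{equation}

3. For every $\eps>0$,
\[
\lim_{n\to\infty}\P\Big(\inf_{h\in H(x)}\max_{0\le k\le n}|S_k/n-h(k/n)|<\eps\ \Big|\ V_n\ge xn\Big)=1.
\]
\end{theorem}

A linear trajectory $t\mapsto tx\ell$ is of course optimal exactly when $I(x\ell)=\J^+(x)$. The next result shows that genuine triangles are needed even for symmetric walks. It also shows that the bound of two edges does not extend to all optimal trajectories.

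\begin{prop}\label{prop:ex}
Let $d=2$.

a) Let $X_1$ take each of the values $\pm(1,0)$ with probability $(1-p)/2$ and each of the values $\pm(0,2)$ with probability $p/2$. If $p>0$ is small enough, then
\[
\conv\uI(6/5)<\J_V(6/5)<\uI(6/5),
\]
and no trajectory in $H(6/5)$ is contained in a line.

b) For every $m\ge2$ there is a finitely supported distribution with $|\mu|<1$ such that $H(1)$ contains a trajectory with $m$ edges, no two of them parallel.
\end{prop}

\subsection{Large deviations of the area}
Let $d=2$. For $\alpha>0$ and $\ell\in\S^1$, put
\[
E(\alpha,\ell):=A\big(\{u\in\R^2:\ K(u)\le\alpha,\ u\cdot\ell\ge0\}\big)\in[0,\infty].
\]
These areas also appear in the description of the minimizers in~\cite{V}. We use the convention $0\cdot\infty=0$. If a line through the origin supports $X_1$, then $A_n=0$ a.s., so we exclude this case.

\begin{theorem}\label{thm:area}
Let $X_1$ be any random vector in $\R^2$ that is not supported on a line through the origin. Then $(A_n/n^2)_{n\ge1}$ satisfies the LDP in $[0,\infty)$ with speed $n$ and the rate function
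\[
\J_A(a)=\min_{\ell\in\S^1}\ \sup_{\alpha>0}\Big(2\sqrt{aE(\alpha,\ell)}-\alpha\Big).
\]
If the Cram\'er condition fails, then $\J_A\equiv0$.
\end{theorem}

For example, a standard Gaussian walk has $E(\alpha,\ell)=\pi\alpha$, and we recover the value $\J_A(a)=\pi a$ found in~\cite{AV}.

\subsection{Further extensions}
By~\cite[Section~2.4]{AV}, a planar L\'evy process with finite Laplace transform has the same rate functions for the perimeter and the area as its restriction to integer times. Theorems~\ref{thm:per} and~\ref{thm:area} therefore make these rate functions explicit too.

We do not classify the optimal trajectories when $\D_K\ne\R^d$, where they may have jumps. For the area, we add nothing to the description of the minimizers in~\cite{V}.

\section{Properties of the function $\J^+$}\label{sec:var}

We treat the two problems together. Let $\Phi$ stand for either $V$ or $\sqrt A$; in the second case we make the assumptions of Theorem~\ref{thm:area}. The functional $\Phi$ is homogeneous of degree one, monotone, and continuous in the Hausdorff metric. Since $K$ is the conjugate of $I$, for $\alpha>0$ we have
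\begin{equation}\label{W}
W_\alpha:=\{u:K(u)\le\alpha\}=\{u:\ u\cdot v\le I(v)+\alpha\text{ for all }v\in\D_I\}.
\end{equation}
This set is closed, convex, and contains $0$. Put
\[
\rho(\alpha,\ell):=\begin{cases}\sup\{\lambda\ge0:B_{\lambda\ell}\subset W_\alpha\},&\Phi=V,\\[2pt]
2\sqrt{E(\alpha,\ell)},&\Phi=\sqrt A.\end{cases}
\]
For $\Phi=V$, the inclusion $B_{\lambda\ell}\subset W_\alpha$ means that $\bar K_\ell(\lambda)\le\alpha$. Since $\bar K_\ell\ge0$, it follows that
\begin{equation}\label{Jrho}
\J_\ell(x)=\sup_{\alpha>0}\big(x\rho(\alpha,\ell)-\alpha\big).
\end{equation}
For $\Phi=\sqrt A$, we take~\eqref{Jrho} as the definition of $\J_\ell$ and put $\J^+:=\min_\ell\J_\ell$ and $\J^-:=0$. Then $\J_A(a)=\J^+(\sqrt a)$. In both cases $\J_\ell$ is convex and non-decreasing, and $\J_\ell(0)=0$.

If $B$ is a bounded Borel set with $\P(X_1\in B)>0$, then Jensen's inequality gives $I(\E[X_1\mid X_1\in B])\le-\log\P(X_1\in B)$. Taking large and small balls for $B$, we get
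\begin{equation}\label{infI}
\inf I=0,\qquad\supp(X_1)\subset\cl\D_I.
\end{equation}

\begin{lem}\label{lem:basic}
The minimum defining $\J^+$ is attained, and $\J^+$ is lower semi-continuous. If the Cram\'er condition fails, then $\J^+\equiv0$, and there are polygonal trajectories with arbitrarily small energy and arbitrarily large value of $\Phi$. For $\Phi=V$ they can be taken linear.
\end{lem}

\begin{proof}
Under the Cram\'er condition, $0\in\intr W_\alpha$. If $B_{\lambda\ell}\subset W_\alpha$ and $0\le\lambda'<\lambda$, then $B_{\lambda'\ell}\subset\intr W_\alpha$, and this persists under small changes of $\ell$. So $\rho(\alpha,\cdot)$ is lower semi-continuous for $\Phi=V$. For $\Phi=\sqrt A$ this follows from Fatou's lemma. By~\eqref{Jrho}, $\J_\ell(x)$ is lower semi-continuous in $(x,\ell)$, and the first two claims follow from compactness of the sphere.

If the Cram\'er condition fails, then $\D_K\subset\{u:u\cdot\ell\le0\}$ for some $\ell\in\S^{d-1}$. Hence $\rho(\cdot,\ell)\equiv0$ and $\J_\ell\equiv0$. Moreover, $I(v+r\ell)\le I(v)$ for all $v$ and all $r\ge0$. By~\eqref{infI} we can pick $v_0$ with $I(v_0)$ as small as we wish.

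For $\Phi=V$, take the linear trajectory with velocity $v_0+r\ell$ and large $r$. For $\Phi=\sqrt A$, use~\eqref{infI} to pick $v\in\D_I\setminus\ell\R$, and move with velocities $v$, $v+r\ell$, $v_0$ for times $s$, $s$, $1-2s$. The energy is at most $2sI(v)+I(v_0)$ and the area is at least $s^2r|\det(v,\ell)|/2$. Take $s$ small and then $r$ large.
\end{proof}

For $y=(y_1,\ldots,y_m)\in(\R^d)^m$, write
\[
\Phi(y):=\Phi\big(\conv(0,\,y_1,\,y_1+y_2,\,\ldots,\,y_1+\ldots+y_m)\big).
\]

\begin{lem}\label{lem:lower}
If $c<\J^+(\Phi(y))$, then there are $\alpha>0$ and $u_1,\ldots,u_m\in W_\alpha$ such that $\sum_ju_j\cdot y_j>c+\alpha$. Consequently, $I_C(h)\ge\J^+(\Phi(h))$ for every polygonal trajectory $h$.
\end{lem}

\begin{proof}
Choose $\ell\in\S^{d-1}$ with $\sum_jy_j\in[0,\infty)\ell$. By~\eqref{Jrho}, the first claim follows once we show that for all $\alpha>0$,
\begin{equation}\label{iso}
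\sum_{j=1}^m\sup_{u\in W_\alpha}u\cdot y_j\ge\rho(\alpha,\ell)\,\Phi(y).
\end{equation}
Let $\Phi=V$ and $B_{\lambda\ell}\subset W_\alpha$. By Proposition~A in the Appendix, the left-hand side is at least
\[
\lambda\sum_jz_\ell(y_j)=\frac\lambda2\Big(\sum_j|y_j|+\Big|\sum_jy_j\Big|\Big)\ge\lambda V(y).
\]
Let $\Phi=\sqrt A$. Put $y_0:=-\sum_{j\ge1}y_j$ and $W:=\{u\in W_\alpha:u\cdot\ell\ge0,\ |u|\le R\}$. Then $\max_{u\in W}u\cdot y_0=0$. By facts (A1) and (A2) in the Appendix, the left-hand side of~\eqref{iso} is at least $2\sqrt{A(W)A(y)}$. Let $R\to\infty$.

For the second claim, let $h$ move with velocities $v_j$ for times $t_j$, and take $y_j=t_jv_j$. Then $I_C(h)\ge\sum_jt_j(u_j\cdot v_j-K(u_j))>c$.
\end{proof}

\begin{lem}\label{lem:upper}
Assume the Cram\'er condition. Let $\ell\in\S^{d-1}$, $0\le x'<x$, $\J_\ell(x)<\infty$, and $\eps>0$. Then there is a polygonal trajectory $h$ with
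\[
\Phi(h)\ge x',\qquad I_C(h)\le\J_\ell(x)+\eps.
\]
For $\Phi=V$, it can be chosen to have at most two edges and to satisfy $\int_0^1z_\ell(h')\,dt\ge x'$.
\end{lem}

\begin{proof}
A \emph{list} $\pi$ is a finite, possibly empty, collection of pairs $(t_j,v_j)\in(0,\infty)\times\D_I$. Put $T(\pi):=\sum t_j$ and $I(\pi):=\sum t_jI(v_j)$. We define the size $\Phi_\ell(\pi)$ of a list as follows.

For $\Phi=V$, put $\Phi_\ell(\pi):=\sum t_jz_\ell(v_j)$. For $\Phi=\sqrt A$, we admit only the lists with $\sum t_jv_j\in[0,\infty)\ell$. We then put $\Phi_\ell(\pi):=\sqrt{A(\Pi)}$, where $\Pi$ is the convex polygon with the edge vectors $t_jv_j$ and $-\sum t_jv_j$; see the Appendix.

The quantities $T$, $I$, $\Phi_\ell$ are homogeneous of degree one in $(t_j)$. When two lists are merged, $T$ and $I$ add up, while $\Phi_\ell$ is superadditive. For the area, this follows from (A3) because the two closing edges point in the same direction. Therefore
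\[
G(r):=\inf\{I(\pi):\ T(\pi)\le1,\ \Phi_\ell(\pi)\ge r\},\qquad r\in\R,
\]
is a convex non-decreasing function that vanishes on $(-\infty,0]$.

\emph{Step 1. If $\alpha>0$ and $\lambda>\rho(\alpha,\ell)$, then some list satisfies}
\begin{equation}\label{good}
I(\pi)+\alpha T(\pi)<\lambda\Phi_\ell(\pi).
\end{equation}

Let $\Phi=V$. Since $B_{\lambda\ell}\not\subset W_\alpha$, by~\eqref{W} there are $u\in B_{\lambda\ell}$ and $v\in\D_I$ with $I(v)+\alpha<u\cdot v\le\lambda z_\ell(v)$. Take the single pair $(1,v)$.

Let $\Phi=\sqrt A$. The closed convex set $W_\alpha\cap\{u\cdot\ell\ge0\}$ has non-empty interior and finite area, so it is compact. By~\eqref{W} and compactness, $\{u\cdot\ell\ge0\}$ and finitely many of the half-planes $\{u\cdot v\le I(v)+\alpha\}$ cut out a bounded polygon $Q$ with $0<2\sqrt{A(Q)}<\lambda$.

Let $L_0\ge0$ be the length of the side of $Q$ with outer normal $-\ell$ that lies on the line $u\cdot\ell=0$. Each of the other sides, of length $L_j$, lies on a line $u\cdot v_j=I(v_j)+\alpha$ and has outer normal $v_j/|v_j|$. Put $t_j:=L_j/|v_j|$. The outer normals of a polygon, weighted by the side lengths, sum to zero. Hence $\sum t_jv_j=L_0\ell$, so the list $\pi$ of these pairs is admissible. Its polygon $\Pi$ is a rotated copy of $Q$. Cutting $Q$ into triangles with apex $0$, we get
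\[
I(\pi)+\alpha T(\pi)=\sum_jL_j\frac{I(v_j)+\alpha}{|v_j|}=2A(Q)<\lambda\sqrt{A(Q)}=\lambda\Phi_\ell(\pi).
\]

\emph{Step 2. We have $G(x')\le\J_\ell(x)$.}

The convex conjugate $G^*$ is non-negative, and it is infinite on $(-\infty,0)$. Let $\lambda\ge0$ and $G^*(\lambda)<\alpha<\infty$. Then every list with $T(\pi)=1$ satisfies $\lambda\Phi_\ell(\pi)-I(\pi)<\alpha$. By homogeneity, no list satisfies~\eqref{good}, so $\lambda\le\rho(\alpha,\ell)$ by Step~1. Now~\eqref{Jrho} gives $\lambda x-\alpha\le\J_\ell(x)$. Thus $G^{**}(x)\le\J_\ell(x)$.

The function $G^{**}$ is the lower semi-continuous regularization of $G$; see~\cite[Theorem~12.2]{Ro}. Since $G$ is non-decreasing, $G(x')\le G^{**}(x)$.

\emph{Step 3. From lists to trajectories.}

Take a list with $T(\pi)\le1$, $\Phi_\ell(\pi)\ge x'$, and $I(\pi)\le\J_\ell(x)+\eps$. For $\Phi=\sqrt A$, order the vectors $t_jv_j$ so that they run along the boundary of $\Pi$, and then move with velocity $\mu$ for the remaining time. This gives $h$.

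For $\Phi=V$, add the pair $(1-T(\pi),\mu)$ if $T(\pi)<1$. This keeps the energy and does not decrease $\Phi_\ell$. Now minimize $\sum t_j'I(v_j)$ over the polytope
\[
t_j'\ge0,\qquad\sum t_j'=1,\qquad\sum t_j'z_\ell(v_j)=\sum t_jz_\ell(v_j).
\]
The minimum is attained at a vertex, which has at most two non-zero coordinates. The corresponding trajectory $h$ has at most two edges, so
\[
V(h)=\tfrac12\big(\Var(h)+|h(1)|\big)\ge\int_0^1z_\ell(h')\,dt\ge x'.\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Basic facts on large deviations}
We say that $(Z_n)$ satisfies the LDP with speed $n$ and a lower semi-continuous rate function $\J$ if
\[
\liminf_{n\to\infty}\frac1n\log\P(Z_n\in U)\ge-\inf_U\J,\qquad\limsup_{n\to\infty}\frac1n\log\P(Z_n\in F)\le-\inf_F\J
\]
for all open $U$ and closed $F$. The sub-level sets of $\J$ need not be compact. We use two classical results.

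$\bullet$ \emph{Cram\'er's theorem}~\cite[Corollary~6.1.6]{DZ}. For any distribution of $X_1$, the vectors $S_n/n$ satisfy the above bounds with $\J=I$ for all open $U$ and compact $F$.

$\bullet$ \emph{Mogulskii's theorem}~\cite[Section~5.1]{DZ}. If $\D_K=\R^d$, then the linear interpolations of $k/n\mapsto S_k/n$ satisfy the LDP in the uniform metric. The rate function is $I_C$, extended by $+\infty$ to the continuous functions that are not trajectories, and it has compact sub-level sets.

Mogulskii's theorem is needed only for Theorem~\ref{thm:shape}. For the LDPs we use the next two lemmas, which need no moments. Put $\Phi_n:=\Phi(C_n)/n$.

\begin{lem}\label{lem:tube}
For every polygonal trajectory $h$ and every $\eps>0$,
\[
\liminf_{n\to\infty}\frac1n\log\P\big(|\Phi_n-\Phi(h)|<\eps\big)\ge-I_C(h).
\]
\end{lem}

\begin{proof}
We may assume that $I_C(h)<\infty$. Let $h$ have velocity $v_j$ on $(\tau_{j-1},\tau_j)$, and fix $\delta>0$. By Cram\'er's theorem we can choose $m$, and then a large $R$, such that for all $j$,
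\[
\P\Big(|S_m/m-v_j|<\delta,\ \max_{i\le m}|X_i|\le R\Big)>e^{-m(I(v_j)+\delta)}.
\]
Fill each interval $(n\tau_{j-1},n\tau_j]$ with as many disjoint blocks of $m$ consecutive integers as possible. Require the increments in each block to realize the above event. Require the $O(1)$ remaining increments to have norm at most $R$.

This has probability at least $c\,e^{-n(I_C(h)+\delta)}$, where $c>0$ does not depend on $n$. It forces $\max_{k\le n}|S_k-nh(k/n)|\le\delta n+O(1)$. Use the continuity of $\Phi$ and let $\delta\to0$.
\end{proof}

\begin{lem}\label{lem:tail}
For every $x\ge0$,
\[
\limsup_{n\to\infty}\frac1n\log\P(\Phi_n\ge x)\le-\J^+(x).
\]
\end{lem}

\begin{proof}
Let $0<c<\J^+(x)$; if there is no such $c$, there is nothing to prove. By Lemma~\ref{lem:basic}, the Cram\'er condition holds and $\J^+(x')>c$ for some $x'<x$. Since $|X_1|$ has an exponential moment, there is an $R$ such that the event $\Omega_n:=\{\sum_{i\le n}|X_i|\le Rn\}$ satisfies $\P(\Omega_n^c)\le e^{-cn}$.

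The functional $\Phi$ is uniformly continuous on the compact convex subsets of the ball $\{|u|\le R\}$. Choose $\delta>0$ such that its values on any two such sets at Hausdorff distance at most $\delta$ differ by at most $x-x'$. Put $m:=\lceil R/\delta\rceil$.

Let $k_0:=0$. Let $k_j$ be the first $k\le n$ with $\sum_{k_{j-1}<i\le k}|X_i|>\delta n$, and put $k_j:=n$ if there is none. On $\Omega_n$ we have $k_m=n$, and every $S_k$ with $k\le n$ is within distance $\delta n$ of some $S_{k_j}$. So on $\Omega_n\cap\{\Phi_n\ge x\}$, the vector $\big((S_{k_j}-S_{k_{j-1}})/n\big)_{j\le m}$ lies in the compact set
\[
\mathcal Y:=\Big\{y\in(\R^d)^m:\ \sum_j|y_j|\le R,\ \Phi(y)\ge x'\Big\}.
\]
By Lemma~\ref{lem:lower}, $\mathcal Y$ is covered by open half-spaces $\{\sum_ju_j\cdot y_j>c+\alpha\}$ with $u_j\in W_\alpha$. Choose a finite subcover, of size $N$. For each half-space in it and any \emph{deterministic} times $0=k_0\le\ldots\le k_m=n$, Chebyshev's inequality gives
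\[
\P\Big(\sum_ju_j\cdot(S_{k_j}-S_{k_{j-1}})>n(c+\alpha)\Big)\le\exp\Big(\sum_j(k_j-k_{j-1})K(u_j)-n(c+\alpha)\Big)\le e^{-cn}.
\]
Summing over the half-spaces and the times, we get $\P(\Phi_n\ge x)\le(1+N(n+1)^m)e^{-cn}$.
\end{proof}

\subsection{Main proofs}

\begin{proof}[\bf Proof of Theorem~\ref{thm:area} and of Parts 1 and 2 of Theorem~\ref{thm:per}]
We show that $(\Phi_n)$ satisfies the LDP with the rate function $\J:=\max(\J^-,\J^+)$. For $\Phi=\sqrt A$, the change of variable $a=x^2$ then gives Theorem~\ref{thm:area}. The function $\J$ is lower semi-continuous by Lemma~\ref{lem:basic} and the lower semi-continuity of $I$.

There is an $x_0\in[0,\infty]$ such that $\J^+(x)=0$ for $x\le x_0$ and $\J^-(x)=0$ for $x\ge x_0$. For $\Phi=\sqrt A$, take $x_0=0$. For $\Phi=V$, take $x_0=\infty$ if the Cram\'er condition fails, and $x_0=|\mu|$ if it holds. In the last case we use $I(\mu)=0$ and Jensen's inequality $\bar K_\ell(\lambda)\ge K(\lambda\ell)\ge\lambda|\mu|$, where $\ell$ is such that $\mu=|\mu|\ell$.

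\emph{The upper bound.} We have
\begin{equation}\label{lowtail}
\limsup_{n\to\infty}\frac1n\log\P(\Phi_n\le x)\le-\J^-(x).
\end{equation}
This is trivial for the area. For $\Phi=V$, it follows from $V_n\ge|S_n|$ and Cram\'er's theorem.

Let $F\subset[0,\infty)$ be closed. If $x_0=\infty$ and $F$ is unbounded, then $\inf_F\J=0$ by~\eqref{infI}, and there is nothing to prove. Otherwise, apply~\eqref{lowtail} at the largest point of $F\cap[0,x_0]$ and Lemma~\ref{lem:tail} at the smallest point of $F\cap[x_0,\infty)$, whenever these sets are non-empty.

\emph{The lower bound.} Let $\J(x)<\infty$ and $\eps>0$. By Lemma~\ref{lem:tube}, it suffices to find a polygonal trajectory $h$ with
\begin{equation}\label{approx}
|\Phi(h)-x|\le\eps,\qquad I_C(h)\le\J(x)+\eps.
\end{equation}
There is a linear trajectory $h_0$ with $\Phi(h_0)\le x$ and $I_C(h_0)\le\J^-(x)+\eps$; for the area this follows from~\eqref{infI}. If $\Phi(h_0)\ge x-\eps$, take $h=h_0$.

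Otherwise, Lemma~\ref{lem:upper} or Lemma~\ref{lem:basic} provides a polygonal $h_1$ with $\Phi(h_1)\ge x-\eps$ and $I_C(h_1)\le\J^+(x)+\eps$. By continuity, $\Phi(h)=x-\eps$ for some $h=(1-r)h_0+rh_1$ with $r\in[0,1]$. This $h$ satisfies~\eqref{approx} because $I_C$ is convex. The LDP is proved.

\emph{Part 2 of Theorem~\ref{thm:per}.} The function~\eqref{primal} is the infimum of $I_C(h)$ over the trajectories with at most two edges and $V(h)=x$. Each of them satisfies $I_C(h)\ge\J^+(x)$ by Lemma~\ref{lem:lower}, and $I_C(h)\ge I(h(1))\ge\J^-(x)$ by Jensen's inequality. So $\J_V$ is a lower semi-continuous minorant of~\eqref{primal}. It is the largest one because for $\Phi=V$, the trajectory $h$ constructed for~\eqref{approx} has at most two edges.
\end{proof}

From now on, $\Phi=V$. Taking $u\in B_{\lambda\ell}$ with $u\cdot v=\lambda z_\ell(v)$ in the definition of $I(v)$, we get
\begin{equation}\label{fenchel}
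I(v)\ge\lambda z_\ell(v)-\bar K_\ell(\lambda),\qquad v\in\R^d,\ \lambda\ge0.
\end{equation}
Hence $I(v)\ge\J_\ell(z_\ell(v))$. In particular,
\begin{equation}\label{dom}
z_\ell\le x_\ell\ \text{ on }\D_I,\qquad\text{where }x_\ell:=\sup\{x:\J_\ell(x)<\infty\}.
\end{equation}

\begin{proof}[\bf Proof of Part 3 of Theorem~\ref{thm:per}]
The upper bound is Lemma~\ref{lem:tail}. For the lower bound, we may assume that $x>0$ and $c:=\J^+(x)<\infty$. If the Cram\'er condition fails, Lemmas~\ref{lem:basic} and~\ref{lem:tube} give the claim. So assume that it holds, and choose $\ell$ with $\J_\ell(x)=c$.

If $x<x_\ell$, then the convex function $\J_\ell$ is continuous at $x$. Lemma~\ref{lem:upper}, applied slightly to the right of $x$, gives polygonal trajectories with $V(h)>x$ and energy at most $c+\eps$, for any $\eps>0$. Now use Lemma~\ref{lem:tube}.

Let $x=x_\ell$. For small $\eps>0$, Lemma~\ref{lem:upper} gives an $h$ with $\int_0^1z_\ell(h')\,dt\ge x-\eps^2$ and $I_C(h)\le c+\eps$. By~\eqref{dom}, $z_\ell(h')\le x$ a.e. Hence $z_\ell(h')\ge x-\eps$ on a set of measure at least $1-\eps$. At some point of this set, $I(h')\le(c+\eps)/(1-\eps)$. Let $\eps\to0$ and use the compactness of the sub-level sets of $I$. We obtain a vector $v$ with $z_\ell(v)=x$ and $I(v)\le c$.

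Note that $|v|\ge x$. If $|v|>x$, apply Lemma~\ref{lem:tube} to $t\mapsto tv$. Otherwise $v=x\ell$. By~\eqref{infI} and~\eqref{dom}, $z_\ell(X_1)\le x$ a.s. So almost surely either $\ell\cdot X_1<x$ or $X_1=x\ell$. By dominated convergence,
\[
c\ge I(x\ell)\ge-\lim_{r\to\infty}\log\E e^{r(\ell\cdot X_1-x)}=-\log\P(X_1=x\ell).
\]
Thus $\P(V_n\ge xn)\ge\P(X_1=x\ell)^n\ge e^{-cn}$.
\end{proof}

\subsection{The optimal trajectories}

\begin{proof}[\bf Proof of Theorem~\ref{thm:shape}]
By Mogulskii's theorem, the contraction principle, and uniqueness of the rate function, $\J_V(y)=\min\{I_C(h):V(h)=y\}$ whenever $\J_V(y)<\infty$, and $I_C(h)\ge\J_V(V(h))$ for all $h$. In particular, $H(x)\neq\varnothing$.

As $\lambda\to0$, we have $\bar K_\ell(\lambda)\le\lambda|\mu|+o(\lambda)$, so $\J^+(x)>0$. By convexity, $\J_\ell(y)\ge(y/x)\J_\ell(x)$ for all $\ell$ and $y\ge x$. Therefore
\begin{equation}\label{strict}
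V(h)>x\quad\text{implies}\quad I_C(h)>\J^+(x).
\end{equation}

\emph{Step 1. Equality in~\eqref{fenchel}.} Fix $\ell$ and $\lambda>0$. Let $U$ be the set of maximizers of $K$ over $B_{\lambda\ell}$, and put $u(e):=\lambda(\ell+e)/2$ for $e\in\S^{d-1}$. We claim that~\eqref{fenchel} is an equality exactly for $v\in\nabla K(U)$, and that every such $v$ satisfies
\begin{equation}\label{contact}
v\ne0,\qquad u(v/|v|)\in U,\qquad v=\nabla K\big(u(v/|v|)\big).
\end{equation}

Let $u\in U$ and $v=\nabla K(u)$. The first-order condition for a maximum says that $u\cdot v=\lambda z_\ell(v)$. Since $I(v)=u\cdot v-K(u)$, we have equality in~\eqref{fenchel}.

Conversely, suppose that equality holds at $v$. For any $u\in B_{\lambda\ell}$ with $u\cdot v=\lambda z_\ell(v)$,
\[
I(v)=u\cdot v-\bar K_\ell(\lambda)\le u\cdot v-K(u)\le I(v).
\]
Hence $u\in U$ and $\nabla K(u)=v$. If $v=0$, this applies to every $u\in B_{\lambda\ell}$. Then the real analytic function $K$ vanishes identically, which contradicts $\J^+(x)<\infty$. If $v\ne0$, then $u=u(v/|v|)$. This proves the claim.

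\emph{Step 2. Sufficiency of~\eqref{char}.} Let $h$ be any convex trajectory that satisfies~\eqref{char}. By Step~1, $I_C(h)=\lambda x-\bar K_\ell(\lambda)=\J^+(x)$. By Proposition~A,
\[
V(h)=\tfrac12\big(\Var(h)+|h(1)|\big)\ge\int_0^1z_\ell(h')\,dt=x.
\]
So $V(h)=x$ by~\eqref{strict}, and $h\in H(x)$.

\emph{Step 3. Necessity of~\eqref{char}.} Let $h\in H(x)$, and take any $\ell$ with $h(1)=|h(1)|\ell$. By Proposition~A,
\[
y:=\int_0^1z_\ell(h')\,dt=\tfrac12\big(\Var(h)+|h(1)|\big)\ge x.
\]
Integrating~\eqref{fenchel} and optimizing over $\lambda$, we get
\[
\J^+(x)=I_C(h)\ge\J_\ell(y)\ge\frac yx\J_\ell(x)\ge\frac yx\J^+(x).
\]
Thus $y=x$ and $\J_\ell(x)=\J^+(x)$. By the equality case of Proposition~A, $h$ is convex. If $d\ge2$, then $h$ lies in a two-dimensional subspace $L$. We may assume that $\ell\in L$, since $\ell$ is arbitrary when $h(1)=0$.

Suppose that $x=x_\ell$. Then $z_\ell(h')=x$ a.e.\ by~\eqref{dom}. So $I(h')\ge\J_\ell(x)=I_C(h)$ a.e., and this must be an equality a.e. Applying~\eqref{strict} to the linear trajectory with velocity $h'(t)$, we get $|h'(t)|\le x$ for a.e.\ $t$. Together with $z_\ell(h')=x$, this gives $h'=x\ell$ a.e., so $h$ is linear.

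Hence $x<x_\ell$ if $h$ is non-linear. For $x<x'<x_\ell$ we then have
\[
\lambda x-\bar K_\ell(\lambda)\le\J_\ell(x')-\lambda(x'-x)\to-\infty\quad\text{as }\lambda\to\infty.
\]
So the supremum defining $\J_\ell(x)$ is attained at some $\lambda$, which is positive since $\J_\ell(x)>0$. For this $\lambda$, inequality~\eqref{fenchel} at $v=h'(t)$ integrates to an equality, so it is an equality a.e. Now Step~1 gives~\eqref{char}. This proves Part~2.

\emph{Step 4. The number of edges.} Let $h\in H(x)$ be non-linear, with $\ell$, $\lambda$, $L$ as in Step~3. Since $\int_0^1z_\ell(h')\,dt=x$, there are $v,w\in\nabla K(U)$ with $z_\ell(v)\le x\le z_\ell(w)$. Choose $s\in[0,1]$ with $sz_\ell(v)+(1-s)z_\ell(w)=x$. By Step~2, the trajectory that moves with velocities $v$ and $w$ for times $s$ and $1-s$ is optimal. It has at most two edges.

It remains to show that $h$ is polygonal. By~\eqref{contact}, the velocity $h'$ is non-zero a.e.\ and is determined by its direction. This direction turns monotonically because $h$ is convex. So it suffices to show that, off a null set, it takes finitely many values. This is clear for $d=1$.

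For $d\ge2$, consider the circle $\Gamma:=\{u(e):e\in L\cap\S^{d-1}\}$. Since $K$ is real analytic, either $\Gamma\cap U$ is finite or $\Gamma\subset U$. In the first case we are done by~\eqref{contact}. We rule out the second.

Suppose that $\Gamma\subset U$. Since $0\in\Gamma$, we have $\bar K_\ell(\lambda)=0$ and $\J^+(x)=\lambda x$. For $e\in L\cap\S^{d-1}$, the vector $v_e:=\nabla K(u(e))$ is a positive multiple of $e$, and $I(v_e)=\lambda z_\ell(v_e)$. Assume that $z_\ell(v_e)\ge x$ for some $e\ne\ell$. Move with velocity $v_e$ for time $s:=x/z_\ell(v_e)$, and with velocity $\mu$ afterwards. This trajectory has energy $\lambda x$, and its value of $V$ is at least $s|v_e|>x$. This contradicts~\eqref{strict}.

Therefore $z_\ell(v_e)<x$ for all $e\ne\ell$, and $z_\ell(v_\ell)\le x$ by continuity. Now $\int_0^1z_\ell(h')\,dt=x$ forces $h'=v_\ell$ a.e., although $h$ is non-linear. This proves Part~1.

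\emph{Step 5. Concentration.} The continuous functions $h$ with $V(h)\ge x$ at uniform distance at least $\eps$ from $H(x)$ form a closed set $F$. The infimum of $I_C$ over $F$ is either infinite or attained. By~\eqref{strict} and the definition of $H(x)$, it exceeds $\J^+(x)$. Part~3 follows by comparing Mogulskii's upper bound for $F$ with Part~3 of Theorem~\ref{thm:per}.
\end{proof}

\subsection{The examples}

\begin{proof}[\bf Proof of Proposition~\ref{prop:ex}]
a) Let $p\le1/2$ and $q:=\log(1/p)$. The function $K(u)$ differs from $\max(|u_1|,2|u_2|-q)$ by at most $\log4$. Passing to conjugates, we see that $\D_I=\{|v_1|+|v_2|/2\le1\}$ and $I(v)=q|v_2|/2+O(1)$ uniformly on $\D_I$ as $p\to0$.

For a trajectory $h$ of finite energy, put $s:=\frac12\int_0^1|h_2'|\,dt$. Then
\[
I_C(h)=sq+O(1),\qquad\Var(h)\le1+s,\qquad|h(1)|^2\le(1-s)^2+4s^2.
\]
By Proposition~A, $2V(h)\le1+s+\sqrt{(1-s)^2+4s^2}$. The right-hand side is convex in $s$, equals $2$ at $s=0$, and equals $12/5$ at $s=2/5$. So $V(h)=6/5$ requires $s\ge2/5$. The value $s=2/5$ is achieved by moving with velocities $(1,0)$ and $(0,2)$ for times $3/5$ and $2/5$. Hence $\J_V(6/5)=2q/5+O(1)$.

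For $s\le1/2$ we have $(1-s)^2+4s^2\le5/4<(6/5)^2$, so $\uI(6/5)\ge q/2+O(1)$. Also,
\[
\conv\uI(6/5)\le\tfrac45\uI(1)+\tfrac15\uI(2)\le q/5+O(1).
\]
This proves both strict inequalities for small $p$.

Finally, let $h$ lie in a line $e\R$, where $|e|=1$, and let $V(h)=6/5$. Since $I$ is even and convex and $\Var(h)\ge6/5$, we have $I_C(h)\ge I(\Var(h)e)\ge\uI(6/5)$. So $h$ is not optimal.

b) Write $\ell_\theta:=(\cos\theta,\sin\theta)$. Choose $1<Z_1<\ldots<Z_m<3$ with arithmetic mean $2$, and put
\[
Y_i:=\frac{Z_i-2}2,\qquad a_i:=\frac12\Big(Z_i-\frac{Y_i^2}{Z_i}\Big)>0,\qquad v_i:=(a_i,Y_i).
\]
Then $|v_i|+a_i=Z_i$. Moreover, $v_i=|v_i|\ell_{\varphi_i}$ with $-\pi/2<\varphi_1<\ldots<\varphi_m<\pi/2$, because $\tan(\varphi_i/2)=Y_i/Z_i$ increases with $i$. Let $h$ move with velocities $v_1,\ldots,v_m$, each for time $1/m$. It is convex and $h(1)\in(0,\infty)\ell_0$, so $V(h)=\frac1{2m}\sum Z_i=1$. We construct a distribution for which $h$ is optimal.

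Put
\[
r_\theta:=\big(1+\tfrac12\sin\theta\big)^{-1},\qquad u(\theta,\varphi):=r_\theta(\ell_\theta+\ell_\varphi),\qquad u_i:=u(0,\varphi_i),\qquad g_i(u):=u\cdot v_i-Z_i.
\]
Then $g_i(u_i)=0>g_j(u_i)$ for $j\ne i$. Using $Y_i=(Z_i-2)/2$, we compute
\[
f_i(\theta,\varphi):=g_i(u(\theta,\varphi))-2r_\theta+2=-r_\theta\big[a_i(1-\cos\theta)+|v_i|(1-\cos(\varphi-\varphi_i))\big].
\]
So on the torus, $f_i$ attains its maximum $0$ only at $(0,\varphi_i)$, and its Hessian there is negative definite.

For $N\ge1$ and parameters $\xi=(w_j,b_j)_{j\le m}\in(\R^2\times\R)^m$, define
\[
\kappa(u):=\frac1N\log\sum_{j=1}^me^{N(u\cdot w_j-b_j)}.
\]
Let $\xi$ range over a small closed ball centred at $\xi_0:=(v_j,Z_j)_{j\le m}$. On a fixed neighbourhood of $u_i$, the $i$th term of the sum dominates the others by a factor exponential in $N$. Hence $\kappa(u)-(u\cdot w_i-b_i)\to0$ in $C^2$ on this neighbourhood as $N\to\infty$, uniformly in $\xi$. In particular, the continuous maps
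\[
\Psi_N(\xi):=\big(\nabla\kappa(u_i),\ u_i\cdot\nabla\kappa(u_i)-\kappa(u_i)\big)_{i\le m}
\]
converge uniformly to the identity. For large $N$, Brouwer's theorem applied to $\xi\mapsto\xi-\Psi_N(\xi)+\xi_0$ gives a solution $\xi_N$ of $\Psi_N(\xi)=\xi_0$, and $\xi_N\to\xi_0$. With these parameters,
\[
\nabla\kappa(u_i)=v_i,\qquad\kappa(u_i)=0,\qquad i\le m.
\]

Put $f(\theta,\varphi):=\kappa(u(\theta,\varphi))-2r_\theta+2$. As $N\to\infty$, this function converges to $\max_if_i$ uniformly on the torus, and to $f_i$ in $C^2$ near $(0,\varphi_i)$. At $(0,\varphi_i)$, both $f$ and its gradient vanish. So for large $N$, the function $f$ is concave near each of these points and negative away from them. Thus $f\le0$ everywhere.

Fix such an $N$, and let $\P(X_1=w_j)=e^{-Nb_j-N\kappa(0)}$ for $j\le m$. Then $K(Nu)=N(\kappa(u)-\kappa(0))$. Taking $\lambda=2Nr_\theta$ in~\eqref{defJ}, we get for every $\theta$,
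\[
\J_{\ell_\theta}(1)\ge N\big(2+\kappa(0)-\max_\varphi f(\theta,\varphi)\big)\ge N(2+\kappa(0)).
\]
On the other hand, $\nabla K(Nu_i)=v_i$ gives
\[
I(v_i)=Nu_i\cdot v_i-K(Nu_i)=N(Z_i+\kappa(0)).
\]
Hence $I_C(h)=N(2+\kappa(0))\le\J^+(1)$, and $h\in H(1)$. Finally, $\kappa(0)\to-Z_1>-2$ as $N\to\infty$. So for large $N$ we have $\J^+(1)>0$, which implies $|\mu|<1$.
\end{proof}

\section*{Appendix}

\subsection*{Perimeters}
The following inequality is classical, and it is used in the Appendix of~\cite{AV}. We include a proof because we need the case of equality in every dimension.

\begin{propA}
Every trajectory $h$ satisfies $V(h)\le\frac12(\Var(h)+|h(1)|)$. Equality holds if and only if $h$ is convex.
\end{propA}

\begin{proof}
Let $\gamma$ be the closed curve formed by $h$ and its chord, and let $C$ be its convex hull. The length of $\gamma$ equals $c_d^{-1}\int\Var(\theta\cdot\gamma)\,d\theta$, and $\Var(\theta\cdot\gamma)\ge2w_\theta(C)$ for every $\theta$. This gives the inequality.

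Both $\Var(\theta\cdot\gamma)$ and $w_\theta(C)$ are continuous in $\theta$. So equality holds if and only if, for every $\theta$, the periodic function $\theta\cdot\gamma$ rises monotonically from its minimum to its maximum and falls monotonically back. This is true when $h$ is convex.

Conversely, assume equality. If $\gamma$ visited four affinely independent points $p_1,\ldots,p_4$ in this order, we could choose $\theta$ with $\theta\cdot p_1=\theta\cdot p_3>\theta\cdot p_2=\theta\cdot p_4$, a contradiction. So $\gamma$ is planar, and its length equals the perimeter of $C$. It is a classical fact that such a closed curve runs once around the boundary of $C$.
\end{proof}

\subsection*{Areas}
Let $y_0,\ldots,y_m\in\R^2$ sum to zero. Ordered by their arguments, these vectors are the consecutive edges of a convex, possibly degenerate, polygon $\Pi$. It is unique up to translation. We use three known facts.

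(A1) \emph{Convexification} (\cite{Pach,FM,BBMP}; see also~\cite[Section~3]{V}). The convex hull of a closed polygonal line with the edges $y_0,\ldots,y_m$, taken in any order, has area at most $A(\Pi)$.

(A2) \emph{Minkowski's inequality}~\cite[Section~7.2]{Sch}. For every non-empty compact convex set $W\subset\R^2$,
\[
\sum_{j=0}^m\max_{u\in W}u\cdot y_j\ge2\sqrt{A(W)A(\Pi)}.
\]
Indeed, the left-hand side is twice the mixed area of $W$ and a copy of $\Pi$ rotated through a right angle.

(A3) The polygon of the union of two such families of vectors is the Minkowski sum of their polygons $\Pi_1$ and $\Pi_2$. By the \emph{Brunn--Minkowski inequality}~\cite[Section~7.1]{Sch},
\[
\sqrt{A(\Pi_1+\Pi_2)}\ge\sqrt{A(\Pi_1)}+\sqrt{A(\Pi_2)}.
\]

\end{document}
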